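\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{deff}[thm]{\bf Definition}
\newtheorem{remark}[thm]{\bf Remark}

\def\eop{\hfill$\Box$\par\medskip}
\def\N{\mathbb{N}}
\def\B{\mathbb{B}}
\def\llangle{\langle\!\langle}
\def\rrangle{\rangle\!\rangle}
\def\rat{{\mathsf{rat}}}
\def\cA{{\mathcal{A}}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bz{\mathbf{z}}

\begin{document}

\title{{\bf Free iteration hemirings: a direct proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iteration hemirings are hemirings with a plus operation subject to the Conway
identities and to one identity for each finite group. Droste, \'Esik and Kuich
proved that the free iteration hemirings consist of the rational series of
nonempty words with coefficients in $\N$. Their proof depends, through a theorem
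of Bloom and \'Esik, on the completeness of the group identities for iteration
theories. We give a short proof from the basic matrix identities. Its main step
is an induction showing that linear combinations of functional matrices are
closed under plus, compatibly with the sum of the coefficients. No structure
theory of finite semigroups or groups is used. The argument also covers the
idempotent case, and hence Krob's theorem on regular languages.
\end{abstract}

\section{Introduction}

A Conway hemiring \cite{DK} is a hemiring with an operation $x\mapsto x^+$ that
obeys a few familiar laws of the Kleene plus. These laws suffice to convert
expressions into automata, but not to show that equivalent automata have the
same value. Adding Conway's group identities \cite{Conway} gives the iteration
hemirings of Droste, \'Esik and Kuich \cite{DEK}. Their freeness theorem
\cite[Theorem 6.2]{DEK} says that nothing further is needed: \emph{for every
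alphabet $A$, the hemiring $\N^\rat\llangle A^+\rrangle$ of rational series is the
free iteration hemiring on $A$.} This paper gives a simpler proof of that theorem.

In \cite{DEK}, the theorem is deduced from the corresponding result of Bloom and
\'Esik \cite{BErat} on partial iteration semirings. That result, like its
generalization in \cite{EK}, takes as known that the group identities imply the
\emph{commutative identities}, which allow one to merge states of an automaton.
This implication is the hard part. It comes from \'Esik's extension \cite{Esgroup}
of Krob's completeness theorem \cite{Krob}. There one associates identities with
all finite automata and semigroups, shows that they are inherited under various
constructions, and descends to groups by Krohn--Rhodes theory; see \cite{Esaut}
for a later account.

We replace this development by Lemma~\ref{lem-perm} and
Proposition~\ref{prop-lift}. Say that a matrix \emph{lifts} $x$ if it is a linear
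combination of functional matrices whose coefficients add up to $x$. For a square
matrix $M$ lifting $x$, the commutative identity asserts that every row of $M^+$
adds up to $x^+$. We prove more, namely that $M^+$ \emph{lifts} $x^+$. The
conclusion now has the same form as the hypothesis, so that a direct induction is
possible. A function which is not a permutation factors through a smaller set, and
the Conway identities move the star to that set. When only permutations are left,
one group identity applies. The freeness result (Theorem~\ref{thm-free}) then
follows by elementary constructions on automata, and so does its idempotent
version (Theorem~\ref{thm-idem}). We do not recover the finer results of
\cite{Krob,Esgroup} on which groups are needed.

Several ingredients are borrowed. Induction on states and letters, passing to the
image of a letter that is not a permutation, is the scheme of Wilke \cite{Wilke}
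for counter-free automata and of the local divisor proof of the Krohn--Rhodes
theorem \cite{DKS}. Lemma~\ref{lem-unit} is known from \cite{DK,DEK}, and
Lemma~\ref{lem-block} is a variant of \cite[Lemma 4.6]{BEK}. The passage from a
group to its actions in Lemma~\ref{lem-perm} has counterparts in
\cite{Krob,Esgroup}. Section~\ref{sec-aut} follows the plan of \cite{BErat}. Its
two constructions of simulations are due to B\'eal, Lombardy and Sakarovitch
\cite{BLS1,BLS2}; see also \cite{EM}. All of these facts are proved below. We quote
only Dickson's lemma, the matrix identities (M1)--(M4) of
Section~\ref{sec-conway}, and the validity of the Conway identities for power
series.

\section{Conway hemirings}
\label{sec-conway}

A \emph{hemiring} satisfies the semiring axioms, except that it need not have a
multiplicative unit. A \emph{Conway hemiring} is a hemiring $H$ with an operation
$^+:H\to H$ such that
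\[
(x+y)^+=(x^*y)^+x^*+x^+,\qquad (xy)^+x=x(yx)^+,\qquad
x^+=x+xx^+=x+x^+x
\]
for all $x,y\in H$. Here $x^*y$ abbreviates $y+x^+y$, and $yx^*$ abbreviates
$y+yx^+$. Note that $0^+=0$. Morphisms preserve $0$, sum, product and plus.

Let $S=\N\oplus H$ be the semiring of formal sums $n+x$ with $n\in\N$ and
$x\in H$, where $(m+x)(n+y)=mn+(my+nx+xy)$. Then $H$ is an ideal of $S$, and a
sum of elements of $S$ lies in $H$ only if every summand does. For $x\in H$ put
$x^*=1+x^+$. The axioms give, for all $x,y\in H$,
\[
(x+y)^*=(x^*y)^*x^*,\qquad (xy)^*x=x(yx)^*,\qquad x^+=xx^*=x^*x.
\]

\begin{lem}
\label{lem-unit}
For all $x\in H$ and $s\in S$, we have $(xs)^*=1+x(sx)^*s$ and
$(sx)^*=1+s(xs)^*x$.
\end{lem}

{\sl Proof.} Since $(xs)^*=1+(xs)^*xs$ and $(sx)^*=1+sx(sx)^*$, it is enough to
show that $x(sx)^*=(xs)^*x$. We use induction on the integer part of $s$. When it
is $0$, this is an axiom. Let $s=1+t$. As $x^*t=t+x^+t$ has the same integer part
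as $t$, the induction hypothesis applies to $x^*t$, and
\[
x(x+tx)^*=x(x^*tx)^*x^*=(xx^*t)^*xx^*=(x^*xt)^*x^*x=(x+xt)^*x.
\]
\eop

Thus $S$, with star defined on $H$, is a \emph{partial Conway semiring} in the
sense of \cite{BEK}, and the standard matrix calculus is available. Our matrices
are indexed by finite, possibly empty, sets, and $E$ denotes a unit matrix. Each
square matrix $M$ over $H$ has a star $M^*=E+M^+$, where $M^+=MM^*$ is over $H$,
with the following properties \cite[3.5--3.10]{BEK}; see also \cite{Conway,BEbook}.
\begin{itemize}
\item[(M1)] $(M+N)^*=(M^*N)^*M^*$ for square matrices $M,N$ over $H$.
\item[(M2)] $(UV)^*=E+U(VU)^*V$ for $U\in S^{P\times Q}$ and $V\in S^{Q\times P}$,
if one of them is over $H$. (The rectangular case follows from the square case by
padding with zeros.)
\item[(M3)] Plus commutes with renaming the indices by a bijection. For every
splitting of the index set into two parts,
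\[
\begin{pmatrix}X&Y\\U&V\end{pmatrix}^{+}=
\begin{pmatrix}K^+&K^*YV^*\\ L^*UX^*&L^+\end{pmatrix},
\qquad K=X+YV^*U,\quad L=V+UX^*Y.
\]
In particular, the plus of a block diagonal matrix is computed block by block.
\item[(M4)] The \emph{dual} $H^d$, obtained by reversing the product, is a Conway
hemiring. The plus of $M^T$ over $H^d$ is the transpose of the plus of $M$ over $H$.
\end{itemize}

We use the following consequence of (M3) twice.

\begin{lem}
\label{lem-block}
Suppose that $Q$ is the disjoint union of $Q_1,\ldots,Q_n$, and that for all $i,j$
we are given a relation $\sim$ between $Q_i\times Q_j$ matrices over $H$ and
elements of $H$. Suppose that these relations are preserved by sum, product and
plus, whenever the shapes of the matrices fit. Let $M\in H^{Q\times Q}$ have blocks
$M_{ij}$, and let $N\in H^{n\times n}$. If $M_{ij}\sim N_{ij}$ for all $i,j$, then
$(M^+)_{ij}\sim(N^+)_{ij}$ for all $i,j$.
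\end{lem}

{\sl Proof.} By (M3) and induction on $n$, the block $(M^+)_{ij}$ is computed from
the blocks of $M$ by an expression in sum, product and plus that depends only on
$n,i,j$. The same expression therefore computes $(N^+)_{ij}$ from the entries of
$N$. \eop

\section{Iteration hemirings}
\label{sec-iter}

Suppose that $G$ is a finite group and $\bx=(x_g)_{g\in G}$ is a family in $H$. The
\emph{group matrix} $M_G(\bx)$ is the $G\times G$ matrix with entry $x_{h^{-1}k}$
in position $(h,k)$. Each of its rows and columns adds up to $\sum_gx_g$. A matrix
over $H$ is a group matrix iff it is invariant under the renamings $h\mapsto gh$,
$g\in G$. Hence group matrices are closed under sum and product and, by (M3), under
plus. An \emph{iteration hemiring} is a Conway hemiring satisfying the \emph{group
identity} of every finite group $G$:
\begin{equation}
\label{eq-group}
\sum_g y_g=\Big(\sum_g x_g\Big)^+,\qquad\text{where } M_G(\by)=M_G(\bx)^+ .
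\end{equation}
The transpose of a group matrix is a group matrix with the same row sum. So by
(M4), the dual of an iteration hemiring is an iteration hemiring.

In this section and the next, $H$ is an iteration hemiring. Functions are written
on the right. We identify a function $\rho:P\to Q$ with the $P\times Q$
\emph{functional matrix} which has $1$ in the positions $(p,p\rho)$ and $0$
elsewhere, so that composition is matrix product.

\begin{lem}
\label{lem-perm}
Suppose that $G$ is the group of permutations of a finite set $Q$, and that
$M_G(\bx)^+=M_G(\by)$. Then $\big(\sum_gx_g\,g\big)^+=\sum_gy_g\,g$ in
$H^{Q\times Q}$.
\end{lem}

{\sl Proof.} For a family $\bz=(z_g)$ in $H$, define a square matrix $W(\bz)$ with
index set $Q\times G$ by
\[
W(\bz)_{(p,h),(q,k)}=
\begin{cases} z_{h^{-1}k}&\text{if } ph^{-1}=qk^{-1},\\ 0&\text{otherwise.}\end{cases}
\]
We divide it into blocks in two ways.

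First, group the indices $(p,h)$ by the value of $ph^{-1}$. Each class is in
bijection with $G$ through $h$, and $W(\bz)$ is block diagonal with every diagonal
block equal to $M_G(\bz)$. Thus $W(\bx)^+=W(\by)$.

Second, group the indices by the value of $p$. The $(p,q)$th block of $W(\bz)$ is
then a group matrix with row sum $\sum_{g:\,pg=q}z_g$, which is the $(p,q)$th entry
of $\sum_gz_g\,g$. The relation `is a group matrix with row sum' is preserved by sum
and product, and by (\ref{eq-group}) it is preserved by plus. By
Lemma~\ref{lem-block}, the $(p,q)$th block of $W(\bx)^+$ has as row sum the
$(p,q)$th entry of $(\sum_gx_g\,g)^+$. Since $W(\bx)^+=W(\by)$, this row sum is also
the $(p,q)$th entry of $\sum_gy_g\,g$. \eop

\begin{deff}
A matrix $M\in S^{P\times Q}$ \emph{lifts} $s\in S$ if, for some $m\geq0$, there are
functions $\rho_1,\ldots,\rho_m:P\to Q$ and elements $s_1,\ldots,s_m\in S$ with
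\[
M=s_1\rho_1+\cdots+s_m\rho_m,\qquad s=s_1+\cdots+s_m .
\]
\end{deff}

In this case every row of $M$ adds up to $s$. If $s\in H$, then all $s_i$ are in
$H$, so that $M$ is over $H$. Every functional matrix lifts $1$. If $M$ lifts $s$ and
$N$ lifts $t$, then $M+N$ lifts $s+t$ and $MN$ lifts $st$, whenever these matrices
are defined. The key fact is that star is preserved as well.

\begin{prop}
\label{prop-lift}
If a $Q\times Q$ matrix $M$ lifts $x\in H$, then $M^*$ lifts $x^*$ and $M^+$ lifts $x^+$.
\end{prop}

{\sl Proof.} The two conclusions are equivalent, since $M^*=E+M^+$ and $M^+=MM^*$.
Write $M=\sum_ix_i\rho_i$ with $x=\sum_ix_i$. We use induction on $|Q|$ and, for
fixed $Q$, on the number of indices $i$ such that $\rho_i$ is not a permutation.
The case $Q=\emptyset$ is trivial.

{\em Case 1. Every $\rho_i$ is a permutation.} After collecting terms, the claim is
Lemma~\ref{lem-perm} together with (\ref{eq-group}).

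{\em Case 2. Some $\rho=\rho_i$ is not a permutation.} Separating its term, write
$M=N+z\rho$ and $x=y+z$. By the inner induction hypothesis, $N^*$ lifts $y^*$. The
image $R$ of $\rho$ is smaller than $Q$. Factor $\rho=\sigma\iota$, where
$\sigma:Q\to R$ and $\iota:R\to Q$ is the inclusion, and put $U=N^*z\sigma$. Both
$U$ and the $R\times R$ matrix $\iota U$ lift $y^*z\in H$. By the outer induction
hypothesis, $(\iota U)^*$ lifts $(y^*z)^*$. Now (M1) and (M2) give
\[
M^*=(N^*z\rho)^*N^*=(U\iota)^*N^*=\big(E+U(\iota U)^*\iota\big)N^*,
\]
and this matrix lifts
$\big(1+y^*z(y^*z)^*\big)y^*=(y^*z)^*y^*=x^*$. \eop

\section{Automata}
\label{sec-aut}

Fix a finite alphabet $A$ and a function $\psi:A\to H$. For a family
$M=(M_a)_{a\in A}$ of $Q\times Q$ matrices over $\N$, let
\[
\overline M=\sum_{a\in A}(a\psi)M_a\in H^{Q\times Q}.
\]
For a word $w=a_1\cdots a_n$, let $M_w=M_{a_1}\cdots M_{a_n}$, with $M_\epsilon=E$.

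\begin{prop}
\label{prop-sim}
Suppose that $C=(C_a)$ and $M=(M_a)$ are families of $P\times P$ and $Q\times Q$
matrices over $\N$, respectively, and that $X\in\N^{P\times Q}$. If $C_aX=XM_a$ for
all $a\in A$, then $\overline C^*X=X\overline M^*$.
\end{prop}

{\sl Proof.}
{\em Case 1. $X$ is a function $P\to Q$.} Divide $P$ into the fibres of $X$. The
assumption says that every row of the $(i,j)$th block of $C_a$ adds up to
$m=(M_a)_{ij}$. Removing one unit from each row, $m$ times, we write this block as a
sum of $m$ functional matrices. (A block with no rows is the matrix of the empty
function.) Hence each block of $\overline C$ lifts the corresponding entry of
$\overline M$. By Proposition~\ref{prop-lift} and Lemma~\ref{lem-block}, each block
of $\overline C^+$ lifts the corresponding entry of $\overline M^+$, and so has that
entry as its row sum. This means that $\overline C^+X=X\overline M^+$. Now add $X$ to
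both sides.

{\em Case 2. $X^T$ is a function $Q\to P$.} We have $M_a^TX^T=X^TC_a^T$. Apply
Case~1 in the iteration hemiring $H^d$, and transpose back by (M4).

{\em Case 3. The general case.} Take a set $R$ with functions $\lambda:R\to P$ and
$\rho:R\to Q$ such that exactly $X_{pq}$ elements $r$ satisfy $(r\lambda,r\rho)=(p,q)$.
Then $X=\lambda^T\rho$. We construct matrices $D_a\in\N^{R\times R}$ with
\[
C_a\lambda^T=\lambda^TD_a\qquad\text{and}\qquad D_a\rho=\rho M_a .
\]
Divide $D_a$ into blocks, where block $(p,q)$ has the rows $r$ with $r\lambda=p$ and
the columns $r'$ with $r'\rho=q$. The two equations say that in this block, column
$r'$ adds up to $(C_a)_{p,r'\lambda}$ and row $r$ adds up to $(M_a)_{r\rho,q}$. The
prescribed column sums total $(C_aX)_{pq}$, and the prescribed row sums total
$(XM_a)_{pq}$. These numbers are equal, so the block can be filled: take that many
tokens, assign them to rows and to columns in the prescribed amounts, and count the
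tokens in each position. By Cases 2 and 1,
\[
\overline C^*X=\overline C^*\lambda^T\rho=\lambda^T\overline D^*\rho
=\lambda^T\rho\,\overline M^*=X\overline M^* .
\]
\eop

An \emph{automaton} $\cA=(\alpha,M,\beta)$ consists of a family $M$ as above and
vectors $\alpha\in\N^{1\times Q}$ and $\beta\in\N^{Q\times1}$ with $\alpha\beta=0$.
Its \emph{behavior} under $\psi$ is
\[
|\cA|_\psi=\alpha\overline M^*\beta=\alpha\overline M^+\beta\in H .
\]

\begin{prop}
\label{prop-equiv}
Suppose that $\cA=(\alpha,M,\beta)$ and $\cA'=(\alpha',M',\beta')$ satisfy
$\alpha M_w\beta=\alpha'M'_w\beta'$ for all $w\in A^*$. Then $|\cA|_\psi=|\cA'|_\psi$.
\end{prop}

{\sl Proof.} Let $K$ be the set of all pairs $(u,u')$ of row vectors over $\N$ with
$uM_w\beta=u'M'_w\beta'$ for all $w\in A^*$. By Dickson's lemma (every subset of
$\N^n$ has finitely many minimal elements in the componentwise order), $K$ has
finitely many minimal nonzero elements. A nonnegative difference of two elements of
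$K$ is in $K$, so every element of $K$ is a sum of minimal nonzero ones. Let these be
the rows of the matrix $(X\ X')$.

Taking $w=\epsilon$ gives $X\beta=X'\beta'$. The pair $(\alpha,\alpha')$ is in $K$,
and so is every row of $(XM_a\ X'M'_a)$. Hence there are a row vector $\gamma$ and
matrices $C_a$ over $\N$ with
\[
\alpha=\gamma X,\qquad\alpha'=\gamma X',\qquad XM_a=C_aX,\qquad X'M'_a=C_aX'.
\]
By Proposition~\ref{prop-sim},
\[
\alpha\overline M^*\beta=\gamma X\overline M^*\beta=\gamma\overline C^*X\beta
=\gamma\overline C^*X'\beta'=\gamma X'\overline{M'}^*\beta'=\alpha'\overline{M'}^*\beta'.
\]
\eop

It remains to recall the usual translation of expressions into automata. An
\emph{expression} over $A$ is built from $0$ and the letters by sum, product and
plus. We write $|e|_\psi$ for the value of the expression $e$ in $H$ when each
letter $a$ is interpreted as $a\psi$.

\begin{lem}
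\label{lem-kleene}
For every expression $e$ there is an automaton $\cA_e$, independent of $H$ and
$\psi$, such that $|\cA_e|_\psi=|e|_\psi$.
\end{lem}

{\sl Proof.} For $0$, take any automaton with $\alpha=0$. For a letter $a$, take an
initial state, a final state, and one transition labeled $a$ between them. Suppose
that $(\alpha,M,\beta)$ and $(\alpha',M',\beta')$ have behaviors $x$ and $x'$. By
(M3), their disjoint union has behavior $x+x'$, and the automaton given by
\[
(\alpha\ \ 0),\qquad
\begin{pmatrix}M_a&\beta\alpha'M'_a\\0&M'_a\end{pmatrix}_{a\in A},\qquad
\begin{pmatrix}0\\ \beta'\end{pmatrix}
\]
has behavior $\alpha\overline M^*\beta\,\alpha'\overline{M'}^+\beta'=xx'$. Finally,
replace each $M_a$ in $(\alpha,M,\beta)$ by $M_a+\beta\alpha M_a$. Put
$u=\overline M^*\beta$ and $v=\alpha\overline M$, so that $\alpha u=vu=x$. By (M1)
and (M2), the new behavior is
\[
\alpha(\overline M+\beta v)^*\beta=\alpha(uv)^*u
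=\alpha u+\alpha u(vu)^*vu=x+xx^*x=x^+ .
\]
\eop

\section{Free iteration hemirings}
\label{sec-free}

For any set $A$, the series $f:A^+\to\N$ form a hemiring $\N\llangle A^+\rrangle$
under pointwise sum and Cauchy product. It is well known to be a Conway hemiring
with $f^+=\sum_{n\geq1}f^n$; see \cite[Section 5]{BEK}. For a matrix $M$ over it,
iterating $M^+=M+MM^+$ gives $M^+=\sum_{n\geq1}M^n$. If every row of $M$ adds up to
$f$, then every row of $M^n$ adds up to $f^n$, so the group identities hold too.

A series is \emph{rational} if it is the value of an expression when each letter is
interpreted as itself. The rational series form the subhemiring
$\N^\rat\llangle A^+\rrangle$. It is closed under plus and is thus an iteration
hemiring.

\begin{thm}
\label{thm-free}
Suppose that $A$ is any alphabet and $H$ is an iteration hemiring. Then every
function $\psi:A\to H$ extends to a unique morphism
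$\psi^\sharp:\N^\rat\llangle A^+\rrangle\to H$ of iteration hemirings.
\end{thm}

{\sl Proof.} An extension must send the series denoted by an expression $e$ to
$|e|_\psi$. If this rule is well defined, then it is a morphism. So suppose that
$e$ and $e'$ denote the same series $f$. Only finitely many letters occur in them,
and we may discard the others. Let $\cA_e=(\alpha,M,\beta)$ and
$\cA_{e'}=(\alpha',M',\beta')$. Applying Lemma~\ref{lem-kleene} in
$\N\llangle A^+\rrangle$, we see that $\alpha M_w\beta$ and $\alpha'M'_w\beta'$ both
equal the coefficient of $w$ in $f$, for each $w\in A^+$. For $w=\epsilon$ both are
$0$. By Proposition~\ref{prop-equiv} and Lemma~\ref{lem-kleene}, now applied in $H$,
\[
|e|_\psi=|\cA_e|_\psi=|\cA_{e'}|_\psi=|e'|_\psi .
\]
\eop

The same argument gives the corresponding statement of \cite[Theorem 6.5]{DEK} for
hemirings that are \emph{idempotent}, i.e., satisfy $x+x=x$. Let $\B$ be the Boolean
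semiring, so that $\B^\rat\llangle A^+\rrangle$ consists of the regular languages of
nonempty words.

\begin{thm}
\label{thm-idem}
The idempotent iteration hemiring $\B^\rat\llangle A^+\rrangle$ is freely generated
by $A$ in the class of idempotent iteration hemirings.
\end{thm}

{\sl Proof.} When $H$ is idempotent, $\B\oplus H$ is a semiring, and we may replace
$\N$ by $\B$ throughout. Only three steps change. In Case~1 of
Proposition~\ref{prop-sim}, a Boolean block with row sum $1$ is a nonempty sum of
functional matrices, so that it lifts $1$, and a block with row sum $0$ is zero. In
Case~3, each entry of a block is taken to be the product of the sums prescribed for
its row and its column. This works because the two totals agree. In
Proposition~\ref{prop-equiv}, the set $K$ is finite, and we take all its elements as
the rows of $(X\ X')$. \eop

\begin{remark}
{\rm The theorems on which \cite{DEK} relies are now consequences. The distinguished
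ideal of a partial iteration semiring is an iteration hemiring under $x^+=xx^*$.
Extending $\psi^\sharp$ by $n+f\mapsto n1+f\psi^\sharp$ therefore shows that
$\N^\rat\llangle A^*\rrangle$ is the free partial iteration semiring \cite{BErat}. An
iteration semiring with $1^*=1$ is idempotent and satisfies
$(1+x)^*=(1^*x)^*1^*=x^*$. The same extension, applied to Theorem~\ref{thm-idem},
shows that the regular languages form the free iteration semiring with $1^*=1$
\cite{Krob}.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLS1}
M.-P. B\'eal, S. Lombardy and J. Sakarovitch, On the equivalence of
$\mathbb{Z}$-automata, in: \emph{ICALP 2005}, LNCS 3580, Springer, 2005, 397--409.

\bibitem{BLS2}
M.-P. B\'eal, S. Lombardy and J. Sakarovitch, Conjugacy and equivalence of weighted
automata and functional transducers, in: \emph{CSR 2006}, LNCS 3967, Springer, 2006,
58--69.

\bibitem{BEbook}
S.~L. Bloom and Z. \'Esik, \emph{Iteration Theories}, Springer, 1993.

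\bibitem{BErat}
S.~L. Bloom and Z. \'Esik, Axiomatizing rational power series over natural numbers,
\emph{Information and Computation} 207 (2009), 793--811; arXiv:0712.1337.

\bibitem{BEK}
S.~L. Bloom, Z. \'Esik and W. Kuich, Partial Conway and iteration semirings,
\emph{Fundamenta Informaticae} 86 (2008), 19--40. Numbering as in arXiv:0712.2952.

\bibitem{Conway}
J.~H. Conway, \emph{Regular Algebra and Finite Machines}, Chapman and Hall, 1971.

\bibitem{DKS}
V. Diekert, M. Kufleitner and B. Steinberg, The Krohn--Rhodes theorem and local
divisors, \emph{Fundamenta Informaticae} 116 (2012), 65--77; arXiv:1111.1585.

\bibitem{DEK}
M. Droste, Z. \'Esik and W. Kuich, Conway and iteration hemirings, Parts 1 and 2,
arXiv:1307.0725, 2013.

\bibitem{DK}
M. Droste and W. Kuich, Weighted finite automata over hemirings,
\emph{Theoretical Computer Science} 485 (2013), 38--48.

\bibitem{Esgroup}
Z. \'Esik, Group axioms for iteration, \emph{Information and Computation} 148 (1999),
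131--180.

\bibitem{Esaut}
Z. \'Esik, Equational axioms associated with finite automata for fixed point
operations in cartesian categories, arXiv:1501.02190, 2015.

\bibitem{EK}
Z. \'Esik and W. Kuich, Free iterative and iteration $K$-semialgebras,
arXiv:1008.1507, 2010.

\bibitem{EM}
Z. \'Esik and A. Maletti, Simulation vs.\ equivalence, arXiv:1004.2426, 2010.

\bibitem{Krob}
D. Krob, Complete systems of B-rational identities, \emph{Theoretical Computer
Science} 89 (1991), 207--343.

\bibitem{Wilke}
Th. Wilke, Classifying discrete temporal properties, in: \emph{STACS 1999}, LNCS 1563,
Springer, 1999, 32--46.

\end{thebibliography}

\end{document}
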